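\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\EE}{\mathbb E}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Running Coupling and Exact Level Statistics
in Billiards with Point Scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two theorems on the running coupling of point scatterers. In
every bounded planar billiard, the mean displacement of the level
staircase is given by free-space phase shifts. It follows that
$o(\log E)$ identical scatterers, not crowded far below the wavelength,
leave almost all levels in place, and this range is optimal. Just beyond
it, we determine the full local statistics in a Diophantine rectangle.
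Weak scatterers on random rows give a Poisson spectrum, and $r$ further
resonant scatterers give the \v{S}eba process of rank $r$, whose
parameters are the running couplings. The Berry--Tabor conjecture is not
assumed.
\end{abstract}
\pacs{05.45.Mt, 03.65.Db, 11.10.Gh}
\maketitle

A theory without a classical scale can acquire one on quantization. Its
coupling then runs with the energy, as in the gauge theory of the strong
interaction. A point scatterer in the plane is an elementary example
\cite{Ja}. Placed in a rectangular billiard, it produces level repulsion
although the classical motion is regular \cite{Se,Sh}. Cheon and
Shigehara \cite{CS} traced this behavior to the running coupling. They
argued heuristically that the coupling decays as $1/\log E$, so that the
statistics become Poissonian at high energy, and that the couplings of
several scatterers add. Numerical work with several scatterers followed
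\cite{SMMC}.

Only part of this picture has been proved. Rudnick and Uebersch\"ar
\cite{RU} showed that one scatterer of fixed strength on a flat torus
leaves the spacing distribution unchanged, and noted a similar result for
hyperbolic surfaces. To conclude that the distribution is Poissonian one
needs the Berry--Tabor conjecture \cite{BT}. For rectangles that is known
for the pair correlation \cite{EMM}, and for the square torus it follows
from a conjecture of Hardy--Littlewood type \cite{FKR}. The intermediate
statistics of a resonant scatterer have been computed \cite{AS,BGS,BGiS}
under the assumption that the unperturbed levels are Poissonian and the
wave amplitudes independent. A spacing law was recently proved for the
cubic three-torus \cite{Lu}, where it has an arithmetic origin. We know of
no unconditional derivation of the Poisson or the intermediate law at high
energy in a planar billiard with point scatterers.

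This paper goes further in two directions. Theorem~\ref{T1} holds in any
billiard, for a growing number of scatterers of different strengths, and
in short energy windows. It identifies $\log E$ as the number of
scatterers at which the levels begin to move. Theorem~\ref{T2} derives
both limit laws, without unproved hypotheses, in a rectangle that carries
a weak background of slightly more than $\log E$ scatterers.

Let $\Omega\subset\mathbb R^2$ be a bounded open set and $H_\Omega$ the
Dirichlet operator $-\Delta$ on it. Denote its eigenvalues by
$\varepsilon_a$ and its real orthogonal eigenfunctions by $\phi_a$,
normalized by $\int\phi_a^2=4$. Four times the Green's functions of
$\Omega$ and of the plane are
\begin{equation}
K(x,x';z)=\sum_a\frac{\phi_a(x)\phi_a(x')}{\varepsilon_a-z},\qquad
K_0(x,x';z)=iH_0^{(1)}(\sqrt z\,|x-x'|).
\end{equation}
Their difference $F=K-K_0$ is smooth at $x=x'$. We place scatterers at
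distinct points $x_1,\dots,x_N$ and write $d_{jl}=|x_j-x_l|$. Each is
specified by the binding energy $\Lambda_j>0$ that it would have in the
plane. This is the scale generated by the anomaly, and it parametrizes the
self-adjoint extensions. The running coupling $v_j(E)$ is
\begin{equation}
\frac1{v_j(E)}=-\frac1\pi\log\frac E{\Lambda_j}.
\end{equation}
The Hamiltonian $H$ is defined by Krein's resolvent formula
\cite{AGHH} with the matrix
\begin{equation}
\Gamma_{jl}(z)=K(x_j,x_l;z)\quad(j\ne l),\qquad
\Gamma_{jj}(z)=i-\frac1\pi\log\frac z{\Lambda_j}+F(x_j,x_j;z).
\end{equation}
With $u_a=(\phi_a(x_j))_{j\le N}$ it satisfies
\begin{equation}\label{diff}
\Gamma(z)-\Gamma(z')=\sum_a u_au_a^T
\Bigl[\frac1{\varepsilon_a-z}-\frac1{\varepsilon_a-z'}\Bigr].
\end{equation}
It has positive definite imaginary part for $\im z>0$, and it is negative
definite far out on the negative axis. The order of $\det\Gamma$ at a real
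point is the multiplicity of that point in the spectrum of $H$ minus its
multiplicity in the spectrum of $H_\Omega$.

Write $n_\pm(B)$ for the numbers of positive and negative eigenvalues of a
real symmetric matrix $B$. For invertible $B$ with $\im B\ge0$, let
$\pi\Theta(B)$ be the sum of the arguments of its eigenvalues, taken in
$[0,\pi]$. The function $\Theta(\Gamma(z))$ is bounded and harmonic, and
its boundary values are $n_-(\Gamma(\lambda))$. Following it along the
real axis, we see that the level staircases $n_H$ and $n_\Omega$ differ,
away from the levels, by
\begin{equation}\label{xi}
\xi(\lambda):=n_H(\lambda)-n_\Omega(\lambda)=n_+(\Gamma(\lambda)).
\end{equation}
The Poisson integral formula gives the Lorentzian average exactly:
\begin{equation}\label{poi}
\langle\xi\rangle:=\frac1\pi\int
\frac{\eta\,\xi(\lambda)\,d\lambda}{(\lambda-E)^2+\eta^2}
=N-\Theta(\Gamma(E+i\eta)).
\end{equation}
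This use of analyticity is the one behind the Cauchy law for Green's
functions \cite{AW}. It is effective here because the wall is invisible
at complex energy.

\begin{lemma}\label{L1}
Let $\im z\ge1$ and $|z|^{-1/2}\le d\le1$. If $x$ and $x'$ are at distance
at least $d$ from $\partial\Omega$, then
$|F(x,x';z)|\le C_\Omega|z|^2\exp(-\tfrac12d\im\sqrt z)$.
\end{lemma}

\begin{proof}
Take a cutoff $\chi$ that vanishes within $d/4$ of the boundary, equals
one beyond $d/2$, and has $k$th derivatives $O(d^{-k})$. Then
$K(\cdot,x')=\chi K_0(\cdot,x')+(H_\Omega-z)^{-1}f$, where
$f=2\nabla\chi\cdot\nabla K_0+K_0\Delta\chi$. The decay of the Hankel
functions gives $|f|\le C|z|\exp(-\frac12d\im\sqrt z)$. Hence
$4|F(x,x')|\le\|K(x,\cdot;z)\|_2\|f\|_2$. By the spectral theorem and the
maximum principle,
$\|K(x,\cdot;z)\|_2\le C|z|\,\|K_0(x,\cdot;-1)\|_2\le C|z|$.
\end{proof}

In the plane, the matrix $\Gamma$ at energy $E>0$ equals $A+iJ$, with
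\begin{equation}
A_{jj}=\frac1{v_j(E)},\qquad A_{jl}=-Y_0(\sqrt E\,d_{jl})\quad(j\ne l),
\qquad J_{jl}=J_0(\sqrt E\,d_{jl}).
\end{equation}
Here $J\ge0$ and $\trc J=N$. Let $\nu=n_+(A)$, and let
$\tau_1,\dots,\tau_N$ be the eigenvalues of $J^{1/2}A^{-1}J^{1/2}$. The
free-space phase shifts are $-\arctan\tau_j$.

\begin{theorem}\label{T1}
Fix $\Omega$ and $\epsilon>0$. Let the scatterers be at distance at least
$d$ from $\partial\Omega$, where $d\le1$. Suppose that
$E^{1/2+\epsilon}/d\le\eta\le E^{1-\epsilon}$, and that $N$ and
$\|A^{-1}\|$ are at most $E^{\epsilon/20}$. Then, uniformly in the
positions and strengths,
\begin{align}
\langle\xi\rangle&=\nu-\frac1\pi\sum_j\arctan\tau_j+O(E^{-\epsilon/4}),
\label{mean}\\
\langle|\xi-\nu|\rangle&\le\frac1\pi\trc\bigl(|A|^{-1}J\bigr)
+O(E^{-\epsilon/4}).\label{abs}
\end{align}
\end{theorem}

\begin{proof}
Put $z=E+i\eta$. By Lemma~\ref{L1}, $F$ is smaller than any power of $E$.
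Let $\rho=\sqrt E\,d_{jl}$. The change of $K_0(x_j,x_l)$ between $E$ and
$z$ is $O((1+\sqrt\rho)\eta/E)$, by the bound on $H_1^{(1)}$. For
$\rho\ge1$ it is also $O(\rho^{-1/2})$. In all cases it is therefore
$O((\eta/E)^{1/2})$, and in trace norm
\begin{equation}\label{err}
\|\Gamma(z)-A-iJ\|_1\le CN^2E^{-\epsilon/2}\le CE^{-2\epsilon/5}.
\end{equation}
If $B$ and $B'$ have nonnegative imaginary parts, differentiating
$\log\det$ along the segment between them gives
\begin{equation}\label{lip}
|\Theta(B')-\Theta(B)|\le\|B^{-1}\|\,\|B'-B\|_1,
\end{equation}
provided that the right side is at most $1/2$. The identity
\[
(A+iJ)^{-1}=A^{-1}-iA^{-1}J^{1/2}
\bigl(1+iJ^{1/2}A^{-1}J^{1/2}\bigr)^{-1}J^{1/2}A^{-1}
\]
shows that $\|(A+iJ)^{-1}\|\le2E^{3\epsilon/20}$. Moreover
$\det(A+isJ)=\det A\prod_j(1+is\tau_j)$ for $0\le s\le1$, so that
$\Theta(A+iJ)=N-\nu+\pi^{-1}\sum_j\arctan\tau_j$. Equation~(\ref{mean})
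now follows from (\ref{poi}), (\ref{err}) and (\ref{lip}).

Let $\Gamma_\pm$ and $J_\pm$ be the compressions of
$|A|^{-1/2}\Gamma|A|^{-1/2}$ and $|A|^{-1/2}J|A|^{-1/2}$ to the positive
and negative spectral subspaces of $A$. By the min-max principle,
\[
-n_-(\Gamma_+(\lambda))\le\xi(\lambda)-\nu\le n_+(\Gamma_-(\lambda))
\]
for almost every real $\lambda$. The Poisson formula applies to
$\Gamma_\pm$ as it did to $\Gamma$. By (\ref{err}), $\Gamma_\pm(z)$ is
within $O(E^{-7\epsilon/20})$ of $\pm1+iJ_\pm$ in trace norm. Thus
$\langle n_\mp(\Gamma_\pm)\rangle
=\pi^{-1}\trc\arctan J_\pm+O(E^{-7\epsilon/20})$. Adding these two
averages and using $\arctan s\le s$ gives (\ref{abs}).
\end{proof}

Equation~(\ref{mean}) is a form of the Friedel sum rule, valid here
whatever the classical dynamics. Inequality~(\ref{abs}) says more: when
its right side is small, the two staircases coincide at most energies, up
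to the constant $\nu$. We apply this to identical scatterers.

\begin{corollary}
Fix $\Omega$ and $\Lambda$. For each large $X$ take $N\ge1$ scatterers of
scale $\Lambda$, at distance at least $X^{-1/4}$ from $\partial\Omega$.
Suppose that either
\begin{equation}\label{few}
N+\max_j\sum_{l\ne j}\log_+\frac1{\sqrt X\,d_{jl}}=o(\log X),
\end{equation}
or else $N\le X^{1/200}$ and $d_{jl}\ge X^{-1/4}$ for all $j\ne l$. Then
\begin{equation}\label{cor}
\frac1X\int_X^{2X}\xi(\lambda)\,d\lambda=(1+o(1))\frac N{\log X}.
\end{equation}
\end{corollary}

\begin{proof}
Take $\epsilon=1/10$, $\eta=X^{7/8}$ and $E\in[X,2X]$. We have
$|Y_0(s)|\le C+\frac2\pi\log_+(1/s)$, and $J_0(s)$ and $Y_0(s)$ are
$O(s^{-1/2})$. Either hypothesis therefore gives
$\|A+\pi^{-1}\log X\|+\|J\|=o(\log X)$. Hence $\nu=0$, $\max|\tau_j|\to0$
and $\sum\tau_j\sim-\pi N/\log X$. Now average (\ref{mean}) over $E$.
Since $0\le\xi\le N$, removing the Lorentzian costs
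$O(N\eta X^{-1}\log X)$.
\end{proof}

Let $\lambda_a\le\varepsilon_a$ be the ordered levels of $H$. The integral
in (\ref{cor}) is the total length of the intervals
$[\lambda_a,\varepsilon_a]\cap[X,2X]$. Under (\ref{few}), all but $o(X)$
of the levels in $[X,2X]$ therefore move by $o(1)$. The two spectra then
have the same limiting local statistics whenever either has any. The
range $N=o(\log X)$ is optimal in every billiard. Indeed, for well
separated scatterers with $N/\log X\to c\notin\mathbb Z$, the integer
$\xi$ has mean $c$. The staircases then differ on a positive fraction of
the energies, however the levels are relabeled.

Theorem~\ref{T1} also shows how far the additivity rule of \cite{CS}
extends. For two identical scatterers,
$\tau_\pm=(1\pm J_0)/(v^{-1}\mp Y_0)$, where the Bessel functions are
taken at $\sqrt E\,d_{12}$. At a separation of the order of a wavelength,
$\tau_++\tau_-\sim2v$, as that rule asserts. If instead
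$\sqrt E\,d_{12}\le E^{-\epsilon}$, then $\tau_-\to0$ and
\begin{equation}
\frac1{\tau_+}=-\frac1\pi\log\frac E{\sqrt{\Lambda\Lambda'}}+o(1),
\qquad\Lambda'=\frac{4e^{-2\gamma}}{d_{12}^2},
\end{equation}
with $\gamma$ Euler's constant. The pair shifts the staircase like a
single scatterer of scale $\sqrt{\Lambda\Lambda'}$. It is resonant when
$d_{12}$ is of order $1/E$, so the second term in (\ref{few}) cannot be
dropped.

We turn to the statistics themselves. Let $\Omega$ be a rectangle with
sides $L_1,L_2$ and area $4$, so that the mean level density is $1/\pi$.
Its modes are labeled by pairs $a=(m_a,n_a)$ of positive integers:
\begin{equation}
\varepsilon_a=\frac{\pi^2m_a^2}{L_1^2}+\frac{\pi^2n_a^2}{L_2^2},\qquad
\phi_a(x)=2\sin\frac{\pi m_ax^{(1)}}{L_1}\sin\frac{\pi n_ax^{(2)}}{L_2}.
\end{equation}
We assume that $\alpha=(L_1/L_2)^2$ is Diophantine, that is,
$|\alpha-p/p'|\ge c\,p'^{-\kappa}$ for some $c,\kappa>0$ and all rationals
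$p/p'$. Every irrational algebraic $\alpha$ qualifies.

Fix an integer $r\ge0$, numbers $\theta_1,\dots,\theta_r>0$, and a
function $\Lambda(X)=o(X)$ that is bounded away from zero. It may be
constant. Given $X$ and an integer $q$, we draw $q^3$ horizontal rows at
independent uniform heights $y_\mu$. On each row we put
\begin{equation}
M=\bigl\lfloor q^{-1}\log(X/\Lambda)\bigr\rfloor
\end{equation}
scatterers of scale $\Lambda$, at independent uniform positions. These
form the background. In addition we put $r$ resonant scatterers
$x_1,\dots,x_r$, of scales $\theta_jX$, at independent uniform points of
$\Omega$. At the energy $E=tX$ their inverse running couplings form the
matrix
\begin{equation}
\beta(t)=\dg\bigl(-\pi^{-1}\log(t/\theta_j)\bigr)_{j\le r}.
\end{equation}

The limit law is as follows. Let $\{e_a\}$ be a Poisson process of density
$1/\pi$. Let $w_a\in\mathbb R^r$ be independent vectors with independent
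components $2\sin\vartheta\sin\vartheta'$, where the angles are
independent and uniform on the circle. Put
\begin{equation}\label{Phi}
\Phi(s)=\lim_{R\to\infty}\sum_{|e_a|\le R}\frac{w_aw_a^T}{e_a-s}.
\end{equation}
The limit exists almost surely and is a stationary meromorphic function
(compare \cite{AW}). The \v{S}eba process $\Xi_\beta$ is the point process
whose counting function has the increments of
$\#\{e_a<s\}+n_+(\beta+\Phi(s))$. For $r=0$ it is the Poisson process. For
$r\ge1$ its points are the roots of $\det(\beta+\Phi(s))$, and for $r=1$
it is the model of \cite{BGS,BGiS} with Dirichlet amplitudes. Since
$\im\Phi(i)>0$ the roots are discrete, and by stationarity a given $s$ is
almost surely not one of them.

\begin{theorem}\label{T2}
Let $\Xi^E=\sum_a\delta_{\lambda_a-E}$ be the spectrum of $H$ seen from
$E$. There is a function $q_0(X)\to\infty$ with the following property.
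If $q(X)\to\infty$ and $q(X)\le q_0(X)$, then
\begin{equation}\label{main}
\int_I\Psi(\Xi^{tX})\,dt\longrightarrow\int_I\EE\,\Psi(\Xi_{\beta(t)})\,dt
\qquad(X\to\infty)
\end{equation}
in probability with respect to the positions of the scatterers. This
holds for every interval $I\subset[1,2]$ and every bounded function $\Psi$
of point configurations that is continuous in the vague topology.
\end{theorem}

The left side of (\ref{main}) is an energy average in a single billiard.
The number of background scatterers is about $q^2\log(X/\Lambda)$. For
fixed $\Lambda$ it exceeds $\log X$ by an arbitrarily slowly growing
factor. If $\Lambda$ is allowed to grow, the number itself may grow
arbitrarily slowly.

In the proof, $E$ is uniform on $[X,2X]$, and $\EE$ averages over $E$ and
the scatterers. We work with the window of modes
$\mathcal I=\{a:|\varepsilon_a-E|\le W\}$. Limits are taken in the order
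$X\to\infty$, then $W\to\infty$, then $q\to\infty$.

We need two facts about the empty rectangle. The first is the theorem of
Eskin, Margulis and Mozes (Theorems 1.3 and 1.7 of \cite{EMM}): for
Diophantine $\alpha$ and every bounded interval $I$,
\[
X^{-1}\#\{a\ne b:\ \varepsilon_a,\varepsilon_b\le X,\
\varepsilon_a-\varepsilon_b\in I\}\longrightarrow|I|/\pi^2 .
\]
Together with Weyl's law it gives
\begin{equation}\label{P}
\EE\Bigl|\sum_ah(\varepsilon_a-E)-\frac1\pi\int h\Bigr|^2
\longrightarrow\frac1\pi\int|h|^2
\end{equation}
for bounded $h$ of compact support. It also gives
\begin{equation}\label{unit}
\int_{-Y}^Y\#\{a:\varepsilon_a\in[s,s+1]\}^2\,ds\le CY\qquad(Y\ge1).
\end{equation}
By Minkowski's inequality and (\ref{unit}), the tails of $h$ are
negligible, and (\ref{P}) extends to all $h$ with $|h(s)|\le C/(1+s^2)$.

The second fact is elementary. For fixed $W$ and positive integers $p,p'$,
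\begin{equation}\label{D}
\#\{a\ne b:\ \varepsilon_a\le3X,\ |\varepsilon_a-\varepsilon_b|\le2W,\
pn_a=p'n_b\}=O(X^{2/3}),
\end{equation}
and the same holds with $m$ in place of $n$. Indeed, $n_a$ takes
$O(\sqrt X)$ values, determines $n_b$, and leaves $O(1)$ values for
$m_a^2-m_b^2$. A nonzero value has $O(X^{1/6})$ representations, by the
divisor bound. The value zero forces $0<|n_a^2-n_b^2|=O(1)$ and
contributes $O(\sqrt X)$ pairs. Thus, with probability tending to one, the
modes in $\mathcal I$ have distinct $m_a$ and distinct $n_a$, and no ratio
$n_a/n_b$ equals a prescribed rational. Their number is bounded in
probability, by (\ref{P}).

We first show that the modes outside the window only make the couplings
run. Let $\mathcal G$ be the event that all scatterers are at least
$X^{-1/4}$ from each other and from the wall. For fixed $q$ its
probability tends to one. Define
\begin{equation}
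\mathcal R(s)=\Gamma(E+s)-\dg\bigl(1/v_j(E)\bigr)
-\sum_{a\in\mathcal I}\frac{u_au_a^T}{\varepsilon_a-E-s}.
\end{equation}

\begin{lemma}\label{L2}
For fixed real $s$ and $W\ge2|s|+1$,
\[
\limsup_{X\to\infty}\ \max_{j,l}\
\EE\bigl[1_{\mathcal G}|\mathcal R_{jl}(s)|^2\bigr]\le C_s/W.
\]
\end{lemma}

\begin{proof}
For $|h(x)|\le CW/(x^2+W^2)$, put
$K^h_{jl}=\sum_ah(\varepsilon_a-E)\phi_a(x_j)\phi_a(x_l)$. We claim that
\begin{equation}\label{ms}
\limsup_{X\to\infty}\
\EE\Bigl|K^h_{jl}-\frac{\delta_{jl}}\pi\int h\Bigr|^2\le\frac CW .
\end{equation}
The abscissas of different scatterers are independent, and each scatterer
is uniform in $\Omega$. So the variables
$\phi_a(x_j)\phi_a(x_l)-\delta_{jl}$ are bounded and centered, and those
of two modes are uncorrelated unless $m_a=m_b$ or $n_a=n_b$. The pairs
$a\ne b$ contribute $o(1)$, by (\ref{D}) and (\ref{unit}). The terms $a=b$
and the fluctuation of $\sum h(\varepsilon_a-E)$ contribute
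$O(\int|h|^2)=O(1/W)$, by (\ref{P}). This proves (\ref{ms}).

Next consider $f(z)=F(x_j,x_l;z+iW)$, which is holomorphic for $\im z>0$.
The imaginary parts of $K$ and $K_0$ are Poisson integrals of their
spectral measures. Hence $\im f$ is the Poisson integral of its boundary
values
\[
\im f(\lambda)=K^g_{jl}\big|_{E=\lambda}-\im K_0(x_j,x_l;\lambda+iW),
\qquad g(x)=\frac W{x^2+W^2}.
\]
The last term is a Lorentzian average of
$J_0(\sqrt\lambda\,d_{jl})1_{\lambda>0}$ and is bounded by one. Let
$P(\lambda)=X/[\pi(\lambda^2+X^2)]$. Mapping the half plane to the disk,
with $iX$ sent to the center, Parseval's identity gives
\begin{equation}\label{hil}
\int P\,|f|^2\le2\int P\,(\im f)^2+|f(iX)|^2 .
\end{equation}
On $\mathcal G$ the last term tends to zero, by Lemma~\ref{L1}.

Fix a small $c>0$. For $cX\le\lambda\le X/c$ we have
$\im K_0\to\delta_{jl}$ on $\mathcal G$, and (\ref{ms}) applies on each
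dyadic range. This part of $\EE\,1_{\mathcal G}\int P(\im f)^2$ is
therefore at most $C/W+o(1)$. For $\lambda\le-cX$, $\im f$ tends uniformly
to zero. The remaining ranges contribute $O(c)$, by (\ref{unit}). Let
$c\to0$. Since $P\ge1/(5\pi X)$ on $[X,2X]$, and
$K_0(x_j,x_l;E+iW)=O(X^{-1/8})$ on $\mathcal G$ for $j\ne l$, we obtain
\begin{equation}\label{high}
\limsup_{X\to\infty}\ \EE\Bigl[1_{\mathcal G}
\bigl|\Gamma_{jl}(E+iW)-(1/v_j(E)+i)\delta_{jl}\bigr|^2\Bigr]\le\frac CW .
\end{equation}

Finally, (\ref{diff}) gives $\mathcal R(s)=\Gamma(E+iW)-\dg(1/v_j)+K^h$,
where
\[
h(x)=\frac{1_{|x|>W}}{x-s}-\frac1{x-iW},\qquad
\frac1\pi\int h=-i+\frac1\pi\log\frac{W+s}{W-s}.
\]
This $h$ satisfies the bound required in (\ref{ms}), and the lemma follows
from (\ref{ms}) and (\ref{high}). The estimates are uniform in $j,l$
because a pair of scatterers has one of three laws: coincident, on a
common row, or independent.
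\end{proof}

The background can now be eliminated. For $a\in\mathcal I$ we reuse the
symbols of the limit model and set
\begin{equation}\label{ea}
e_a=\varepsilon_a-E-\pi q^2+Z_a,\qquad
Z_a=\frac\pi q\sum_{\mu=1}^{q^3}\cos\frac{2\pi n_ay_\mu}{L_2},\qquad
w_a=(\phi_a(x_j))_{j\le r}.
\end{equation}
Let $w$ be the matrix with columns $w_a$. By a Schur complement,
\begin{equation}\label{Mdef}
\mathcal M(s,\beta):=n_+\begin{pmatrix}\dg(s-e_a)&w^T\\ w&\beta\end{pmatrix}
=\#\{a\in\mathcal I:e_a<s\}
+n_+\Bigl(\beta+\sum_{a\in\mathcal I}\frac{w_aw_a^T}{e_a-s}\Bigr).
\end{equation}

\begin{lemma}\label{L3}
Fix $q$, $s$ and $0<\delta<1$, and let $\beta=\beta(E/X)$. With
probability tending to one as $X\to\infty$ and then $W\to\infty$,
\begin{equation}\label{sand}
\mathcal M(s-\delta,\beta-\delta)\le n_H(E+s)-n_\Omega(E-W)
\le\mathcal M(s+\delta,\beta+\delta).
\end{equation}
\end{lemma}

\begin{proof}
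The background coupling $v=v(E)$ is negative and tends to zero, and
$|v|M\to\pi/q$. Let $S$ be the diagonal matrix with entries $1$ on the
resonant scatterers and $|v|^{1/2}$ on the background. Then
$\trc S^2\to r+\pi q^2$. By Lemma~\ref{L2}, the mean square
Hilbert--Schmidt norm of $S\mathcal R(s)S$ on $\mathcal G$ is
asymptotically at most $C_s(r+\pi q^2)^2/W$. We may therefore assume that
$\|S\mathcal R(s)S\|\le\delta_1:=\delta/(10\pi q^2)$.

Let $U$ have the columns $u_a$, $a\in\mathcal I$, and let
$D=\dg(\varepsilon_a-E)_{a\in\mathcal I}$. The Schur complement of the
upper block of
\[
\mathcal B=\begin{pmatrix}s-D&U^TS\\
SU&\dg(\beta,-1)+S\mathcal R(s)S\end{pmatrix}
\]
is $S\Gamma(E+s)S$. By (\ref{xi}), $n_+(\mathcal B)$ is the middle term of
(\ref{sand}). Replacing $S\mathcal RS$ by $\pm\delta_1$ bounds
$n_+(\mathcal B)$ from above and below. After this replacement the
background block is $-(1\mp\delta_1)$, which is negative. Eliminating it
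adds $(1\mp\delta_1)^{-1}V$ to the upper block, where
\[
V_{ab}=|v|\sum_{j>r}\phi_a(x_j)\phi_b(x_j).
\]
Given the heights, $V_{ab}$ has variance $O(v^2Mq^3)\to0$. The $m_a$ being
distinct, its mean is zero for $a\ne b$. For $a=b$ the mean is
$|v|M\sum_\mu2\sin^2(\pi n_ay_\mu/L_2)=\pi q^2-Z_a+o(1)$, which is at most
$2\pi q^2+o(1)$. The upper block is thus within
$4\pi q^2\delta_1+o(1)<\delta$ of $\dg(s-e_a)$, and monotonicity gives
(\ref{sand}).
\end{proof}

The rows therefore displace the levels without mixing them. The
displacements $Z_a$ all have the same law, with mean zero and variance
$\sigma^2=\pi^2q/2$. We show next that they erase the correlations of the
empty spectrum. It is convenient to take $x_1,\dots,x_r$ uniform in the
doubled rectangle $[-L_1,L_1]\times[-L_2,L_2]$. This multiplies the $j$th
component of every $w_a$ by the same sign and leaves $\mathcal M$
unchanged. Each $w_a$ then has exactly the law used in (\ref{Phi}).

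\begin{lemma}\label{L4}
Let $X\to\infty$, then $W\to\infty$, then $q\to\infty$. For most $E$, the
conditional law of the marked points $(e_a,w_a)_{a\in\mathcal I}$
approaches that of the marked Poisson process in (\ref{Phi}). Moreover,
for fixed $s$,
\[
T_R=\sum_{a\in\mathcal I,\ |e_a|>R}\frac{w_aw_a^T}{e_a-s}
\]
tends to zero in probability if we then let $R\to\infty$.
\end{lemma}

\begin{proof}
Take $k$ modes $a_1,\dots,a_k$ with distinct $n_a$. Their cosines in
(\ref{ea}) are bounded, centered and orthogonal, with variance $1/2$, and
different rows are independent. For $\zeta$ in a compact subset of
$\mathbb R^k$, the characteristic function of $(Z_{a_1},\dots,Z_{a_k})$ is
therefore
\[
\exp\bigl[-\tfrac12\sigma^2|\zeta|^2\bigl(1+O(|\zeta|/q)\bigr)\bigr],
\]
uniformly in the modes. Let $\varphi$ be the standard Gaussian density.
Fourier inversion gives, as $q\to\infty$,
\begin{equation}\label{llt}
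\sigma^k\,\EE\prod_{p=1}^kh_p(c_p+Z_{a_p})
=\prod_{p=1}^k\Bigl[\varphi(c_p/\sigma)\int h_p\Bigr]+o(1),
\end{equation}
uniformly in the modes and in the $c_p$, for integrable $h_p$ with
compactly supported Fourier transforms. Approximation from above and below
extends (\ref{llt}) to continuous $h_p$ of compact support, as in Stone's
local limit theorem \cite{St}.

Put $c_a=\varepsilon_a-E-\pi q^2$, fix $B>0$, and keep for the moment only
the modes with $|c_a|\le B\sigma$. By (\ref{P}), for most $E$ there are
$O(\sigma)$ of them, and
\begin{equation}\label{lln}
\frac1\sigma\sum_{|c_a|\le B\sigma}\varphi(c_a/\sigma)
\longrightarrow\rho_B:=\frac1\pi\int_{-B}^B\varphi .
\end{equation}
Let $\chi_1,\dots,\chi_k$ be polynomials on $\mathbb R^r$. The average of
$\prod_p\chi_p(w_{a_p})$ over $x_1,\dots,x_r$ factorizes unless the
$m_{a_p}$, or the $n_{a_p}$, satisfy a nontrivial integer relation with
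coefficients bounded by the degrees. The $m_a$ are distinct, and so are
the $n_a$. Such a relation thus determines one mode from the others, and
it holds for $O(\sigma^{k-1})$ tuples. By (\ref{llt}) each tuple has weight
$O(\sigma^{-k})$, so these tuples are negligible. Summing over tuples of
distinct modes and using (\ref{lln}), we get, conditionally on $E$,
\[
\EE\sum_{a_1,\dots,a_k}\prod_ph_p(e_{a_p})\chi_p(w_{a_p})
\longrightarrow\prod_p\Bigl[\rho_B\,\EE\chi_p(w_a)\int h_p\Bigr].
\]
These are the factorial moments of a marked Poisson process of density
$\rho_B$, and they determine it. The mean number of discarded modes that
land in $[-R,R]$ is asymptotically at most
$(2R/\pi)\,\mathbb P(|Z_a|>B\sigma-R)$. By Chebyshev's inequality this is
$O(R/B^2)$. Letting $B\to\infty$ proves the first statement.

For the second, let $h(x)=1_{|x|>R}/(x-s)$ with $R\ge2|s|+1$. A bar will
denote the average over the displacement,
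$\bar h(x)=\EE\,h(x-\pi q^2+Z_a)$. By (\ref{P}),
\[
\limsup_{X\to\infty}\ \EE\sum_{a\in\mathcal I}h(e_a)^2
=\frac1\pi\int_{-W}^W\overline{h^2}\le\frac CR .
\]
We remove the randomness of $T_R$ in three steps. Each makes an error of
mean square at most $C/R+o(1)$ on an event of probability close to one.

First, the entries of $w_aw_a^T-1$ are bounded, centered and uncorrelated
for modes with distinct $m_a$ and $n_a$. So $T_R$ can be replaced by the
scalar $\sum_{\mathcal I}h(e_a)$.

Second, by (\ref{D}) and Weyl's criterion, the pair $(n_ay,n_by)/L_2$
becomes uniform modulo one as $X\to\infty$, for any two modes of the
window. Thus $Z_a$ and $Z_b$ become independent. Their law is continuous
and $h$ has bounded variation, so the covariance of $h(e_a)$ and $h(e_b)$,
given $E$, tends to zero. The number of modes is bounded in probability,
and the sum can be replaced by $\sum_{\mathcal I}\bar h(\varepsilon_a-E)$.

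Third, by (\ref{P}) this can be replaced by $\pi^{-1}\int_{-W}^W\bar h$.
As $W\to\infty$ the last quantity tends to
$\pi^{-1}\log[(R+s)/(R-s)]=O(|s|/R)$. None of the constants depends on
$q$, and the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{L4} and (\ref{Mdef}), any finite family of differences
$\mathcal M(s',\beta\pm\delta)-\mathcal M(s,\beta\mp\delta)$ converges in
law, jointly with $E/X$, to its counterpart in the limit model. Here we
use that $\beta\pm\delta+\Phi(s)$ is almost surely invertible for fixed
$s$. For the same reason, the limits of the two bounds in (\ref{sand})
agree with probability tending to one as $\delta\to0$. By Lemma~\ref{L3},
the numbers of levels of $H$ in finitely many intervals $E+[s,s')$
converge jointly to those of $\Xi_{\beta(E/X)}$. This gives (\ref{main})
for the expectation of the left side.

To bound the variance, repeat the argument for two independent energies
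$E$ and $E'$, with the same scatterers. A given value of $m$ or $n$ belongs
to $O(\sqrt X)$ modes below $3X$. So, with probability tending to one, the
two windows share no value of $m$ or $n$. The factorial moment computation
of Lemma~\ref{L4} then applies to their union and gives two independent
limit processes. Hence the variance tends to zero.

We have proved (\ref{main}) in the iterated limit $X\to\infty$,
$q\to\infty$. Convergence in probability of random probability measures on
a Polish space is metrizable, so a diagonal argument supplies $q_0(X)$.
\end{proof}

For $r=0$ the theorem contains the Poisson spacing law. The fraction of
energies $E$ for which $[E,E+s]$ has no level tends to $e^{-s/\pi}$. Up to
$o(1)$ this fraction is the convex function
$X^{-1}\sum(\lambda_{a+1}-\lambda_a-s)_+$, summed over the levels in
$[X,2X]$, so its derivative converges as well. In units of the mean
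spacing, the spacing density is therefore $e^{-s}$. For $r\ge1$ the limit
depends on the energy and on the strengths only through the running
couplings. If some $|\beta_j|$ tends to infinity, a Schur complement shows
that the $j$th scatterer drops out of $\Xi_\beta$. Each resonant scatterer
thus acts only in its own range of energies, as \cite{CS} proposed.

It is worth comparing these arguments with earlier ones. That independent
random displacements lead to a Poisson process goes back to Dobrushin
\cite{Do}. Randomness in infinitely many parameters was used by Sinai and
by Major \cite{Si} to obtain Poisson statistics in lattice point models of
integrable spectra. An estimate for the Hilbert transform, in the role of
(\ref{hil}), appears in \cite{Lu}. In our setting the displacements come
from the scatterers themselves. Along a row the weak couplings add
coherently in the level shift, which is of order $|v|M$, while the mixing
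of levels, of order $v^2M$, vanishes. The pair correlation theorem is then
the only deep arithmetic input.

The background is a real restriction. We do not prove the Poisson law for
the empty rectangle, or the intermediate law for one scatterer alone, and
we give no rate for $q_0$. The Corollary shows what removing it would
involve. For fixed $\Lambda$, the Poisson law with $o(\log X)$ scatterers
satisfying (\ref{few}) is equivalent to the Berry--Tabor conjecture for
that rectangle. Theorem~\ref{T2} holds as soon as the number exceeds this
threshold by an unbounded factor. It also shows that a growing number of
scatterers need not bring the statistics closer to Wigner's law, since
their arrangement matters.

To conclude, the running coupling fixes the mean displacement of the
levels in every planar billiard, and asymptotic freedom persists for
$o(\log E)$ scatterers but not in general beyond. In a Diophantine
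rectangle with a weak background, it also determines the complete local
statistics, from the \v{S}eba law at resonance to the Poisson law away
from it.

\end{document}
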